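\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathfrak H}
\newcommand{\M}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\s}{\mathbf s}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\zb}{\overline z}
\newcommand{\db}{\overline\partial}

\begin{document}
\title[Real analytic cusp forms from one arc]{Real analytic cusp forms for $\SL_2(\Z)$ from integrals along one arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Brown's theorem on the existence, uniqueness and Fourier expansion of real analytic cusp forms of level one. Existence is reduced to prescribing one integral along the arc from $e^{2\pi i/3}$ to $i$. This can be done by the Weierstrass approximation theorem, because $j$ is a real coordinate on that arc. The argument also constructs the single-valued involution which appears in the statement, and it applies to all weakly holomorphic modular forms of weight at least $4$.
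\end{abstract}
\maketitle

\section{Introduction}

The group $\Gamma=\SL_2(\Z)$ acts on the upper half plane $\HH$. Put $q=e^{2\pi iz}$ and $\LL=\log|q|=\pi i(z-\zb)$. Following Brown \cite{B1,B3}, write $\M^!_{r,s}$ for the space of real analytic functions $\phi:\HH\to\C$ such that
\begin{equation}\label{weights}
\phi(\gamma z)=(cz+d)^r(c\zb+d)^s\phi(z)\qquad\text{for }\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma,
\end{equation}
and which are Laurent polynomials in $\LL$ whose coefficients are series in $q,\overline q$ with exponents bounded below. In weights $(r,s)$, the operators $\partial$, $\db$ and the Laplacian are
\[
\partial_r=(z-\zb)\frac{\partial}{\partial z}+r,\qquad
\db_s=(\zb-z)\frac{\partial}{\partial\zb}+s,\qquad
\Delta_{r,s}=-\db_{s-1}\partial_r+r(s-1).
\]
The main theorem of \cite{B3} attaches to a cusp form a family of such functions, which behave like real analytic Eisenstein series. Our purpose is to prove it from the first properties of modular forms.

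Throughout, $n\geq2$ is even. There are no cusp forms of weight $n+2$ for other $n\geq0$.

\subsection{The single-valued involution}
Let $M^!_k$ be the space of weakly holomorphic modular forms $f=\sum_{m\gg-\infty}a_m(f)q^m$ of weight $k$. Set $f^*=\sum\overline{a_m(f)}q^m$ and $D=q\,d/dq$. Let $W\subset M^!_{n+2}$ consist of the forms whose pole at the cusp has order at most $\ell$, the dimension of the space of holomorphic cusp forms of weight $n+2$.

Let $V\subset\C[X,Y]$ be the space of homogeneous polynomials of degree $n$. For $f\in M^!_{n+2}$, the one-form
\[
\Omega_f=\pi i\,f(z)(X-zY)^n\,dz
\]
has a class $[\Omega_f]\in H^1(\Gamma;V)$, and the reflection $z\mapsto-\zb$ induces an involution $F_\infty$ of this group (see \S\ref{sectBackground}). Brown's form $\s(f)$ is characterised by
\begin{equation}\label{sdef}
\s(f)\in W,\qquad[\Omega_{\s(f)}]=F_\infty[\Omega_f].
\end{equation}
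The existence of such a form is the real difficulty in the theorem. We do not assume it: it is proved in \S\ref{sectExistence}.

\subsection{Statement of results}
The next two statements are Theorems 1.1 and 1.2 of \cite{B3}, for arbitrary weakly holomorphic forms. The indices run over $r,s\geq0$ with $r+s=n$.

\begin{thm}\label{thm1}
Let $f\in M^!_{n+2}$ and $g=\s(f^*)$. Exactly one family $\cH_{r,s}\in\M^!_{r,s}$ satisfies
\begin{equation}\label{system}
\begin{aligned}
\partial\cH_{r,s}&=(r+1)\cH_{r+1,s-1}\quad(s\geq1),&\qquad\partial\cH_{n,0}&=\LL f,\\
\db\cH_{r,s}&=(s+1)\cH_{r-1,s+1}\quad(r\geq1),&\db\cH_{0,n}&=-\LL\overline g.
\end{aligned}
\end{equation}
The function $\cH=\sum\cH_{r,s}(X-zY)^r(X-\zb Y)^s$ is $\Gamma$-equivariant, with
\begin{equation}\label{vector}
d\cH=\pi i\,f\,(X-zY)^ndz+\pi i\,\overline g\,(X-\zb Y)^nd\zb=\Omega_f-\overline{\Omega_g}.
\end{equation}
Moreover $\Delta_{r,s}\cH_{r,s}=-n\cH_{r,s}$ and $\Delta_{r+1,s+1}(\LL^{-1}\cH_{r,s})=0$.
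\end{thm}

To describe the expansion at the cusp, set
\[
f^{(k)}=\sum_{m\neq0}\frac{a_m(f)}{(2m)^k}q^m,\qquad
R_{r,s}(f)=(-1)^r\binom nr\sum_{k=s}^n\binom r{k-s}(-1)^k\frac{k!}{\LL^k}f^{(k+1)}.
\]

\begin{thm}\label{thm2}
There is a unique $\alpha_f\in\C$ such that, for all $r,s$,
\begin{equation}\label{expansion}
\cH_{r,s}=\frac{a_0(f)}{n+1}\LL+\alpha_f(-1)^r\binom nr\LL^{-n}+R_{r,s}(f)-\overline{R_{s,r}(g)}.
\end{equation}
\end{thm}

A normalised Hecke eigenform has real coefficients, so $g=\s(f)$ in that case, and \eqref{vector} is the equation of \cite[\S1.2]{B3}. The scalar formulae in the arXiv text of \cite{B3} have plus signs before $\LL\overline g$ and $\overline{R_{s,r}(g)}$, which amounts to replacing $\s$ with $-\s$. With $\s$ as defined there and here, the minus signs are forced (Remark \ref{remSign}).

The idea of the proof is as follows. Let $\zeta=e^{2\pi i/3}$. Polynomials in $j$ are dense in the continuous functions on the arc of the unit circle from $\zeta$ to $i$. It follows that $\int_\zeta^i\Omega_g$ takes every value in $V$ as $g$ runs over $M^!_{n+2}$. Choose $g$ for which this value is the complex conjugate of $\int_\zeta^i\Omega_f$. Then
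\[
z\longmapsto\int_\zeta^z\big(\Omega_f-\overline{\Omega_g}\big)
\]
vanishes at both $\zeta$ and $i$. These are the fixed points of two generators of $\Gamma$, and so the function is equivariant.

\subsection{Weak harmonic lifts and earlier proofs}
The component of weights $(n,0)$ gives \cite[Corollary 1.3]{B3}.

\begin{cor}
The function $\widetilde f=\LL^{-1}\cH_{n,0}$ is harmonic and satisfies $\partial\widetilde f=f$. If $a_0(f)=0$, then
\[
\widetilde f=\frac{\alpha_f-n!\,\overline{g^{(n+1)}}}{\LL^{n+1}}+\sum_{k=0}^n\binom nk(-1)^k\frac{k!}{\LL^{k+1}}f^{(k+1)}.
\]
\end{cor}

Several constructions of such lifts are known. Bruinier and Funke \cite{BF} use sheaf cohomology and Serre duality, and Bringmann and Ono \cite{BO} use Poincar\'e series built from special functions. Brown starts from the comparison isomorphism
\begin{equation}\label{comp}
M^!_{n+2}/D^{n+1}M^!_{-n}\overset{\sim}{\longrightarrow}H^1(\Gamma;V),
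\end{equation}
obtained from the algebraic de Rham theory of the moduli stack of elliptic curves \cite{BH}. He then passes to Hecke eigenspaces, lifts classes to cocycles Hecke-equivariantly, and inverts a period matrix.

The shortest argument known to us is the cohomological one of Fonseca \cite[\S7]{F} and Brown--Fonseca \cite{BFo}; see also Candelori \cite{C} and the remark in \cite[\S6.5]{B3}. It needs no Hecke operators, because once \eqref{comp} is granted, \eqref{vector} expresses complex conjugation in cohomology. We use this formal step as well. It leaves all of the difficulty in the surjectivity of \eqref{comp}. Surjectivity statements of this kind have been derived from the algebraic de Rham theorem \cite{BH}, from Poincar\'e series or the existence of harmonic lifts \cite{HK,BGKO}, or by computing the dimensions of both sides, a method which goes back to Eichler \cite{E}.

Our contribution is Lemma \ref{lemArc}, which replaces these inputs by one paragraph and which we have not found in the literature. Apart from the Weierstrass theorem, the proof quotes only the textbook facts listed at the start of \S\ref{sectBackground}. The results of \cite{B3} on Hecke and Galois actions, and on the arithmetic nature of $\alpha_f$, are separate from the two theorems above, and we neither use nor reprove them.

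\subsection{Contents}
Section \ref{sectBackground} recalls, with proofs, what we need about cocycles and weakly holomorphic forms. Section \ref{sectShape} finds the shape of a solution of \eqref{system}; it condenses computations from \cite[\S7]{B1} and \cite[\S5]{B3}. The new argument is in \S\ref{sectExistence}, and \S\ref{sectExample} is a numerical check in weight $12$.

\section{Background on cocycles and weakly holomorphic forms}\label{sectBackground}

The following facts are in \cite[Chapter VII, \S\S1--4]{S}. The group $\Gamma$ is generated by $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and hence by $S$ and $U=ST$. These two elements have finite order and fix $i$ and $\zeta$ respectively. Distinct points $e^{i\theta}$ with $\pi/2\leq\theta\leq2\pi/3$ are inequivalent under $\Gamma$. The function $j=q^{-1}+744+\cdots$ has real coefficients and is injective on $\Gamma\backslash\HH$. The discriminant $\Delta=q-24q^2+\cdots$ has no zero in $\HH$. There is a holomorphic modular form $E_k=1+O(q)$ of each even weight $k\geq0$ other than $2$, and there are no non-zero ones of negative weight or weight $2$. Finally,
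\begin{equation}\label{ell}
n+2=12\ell+k\qquad\text{with }k\in\{0,4,6,8,10,14\}.
\end{equation}

\subsection{Cocycles}
Let $\Gamma$ act on the right on $\C[X,Y]$ by $P|_\gamma=P(aX+bY,cX+dY)$. It acts on polynomial-valued functions on $\HH$ by $(F|_\gamma)(z)=F(\gamma z)|_\gamma$, and likewise on one-forms. The invariants are called \emph{equivariant}. The functions
\[
A=X-zY,\qquad B=X-\zb Y
\]
satisfy $A|_\gamma=A/(cz+d)$ and $B|_\gamma=B/(c\zb+d)$. Hence, for any holomorphic function $f$,
\begin{equation}\label{Omegagamma}
\Omega_f|_\gamma=\Omega_{(cz+d)^{-n-2}f(\gamma z)}.
\end{equation}

Let $\Omega$ be a closed equivariant $V$-valued one-form, such as $\Omega_f$ or $\overline{\Omega_f}$ with $f\in M^!_{n+2}$, and let $F$ be a primitive of $\Omega$. Then $C_\gamma=F|_\gamma-F$ is constant, and it is a cocycle: $C_{\gamma\delta}=C_\gamma|_\delta+C_\delta$. Adding $v\in V$ to $F$ adds the coboundary $v|_\gamma-v$ to $C$. Thus $\Omega$ has a class $[\Omega]$ in the group $H^1(\Gamma;V)$ of cocycles modulo coboundaries, and
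\begin{equation}\label{criterion}
[\Omega]=0\iff\Omega\text{ has an equivariant primitive.}
\end{equation}
Such a primitive is unique. Indeed $V^T=\C Y^n$, since a periodic polynomial is constant, and $S$ does not fix $Y^n$, so $V^\Gamma=0$.

The comparison map of \cite{B3} is a non-zero multiple of $f\mapsto[\Omega_f]$. The multiple has no effect on \eqref{sdef}.

\subsection{Real Frobenius}
Let $\epsilon=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ act on $V$ by $Y\mapsto-Y$ and on $\HH$ by $z\mapsto-\zb$. By definition, $F_\infty$ sends a cocycle $C$ to $\gamma\mapsto C_{\epsilon\gamma\epsilon}|_\epsilon$. If $C$ is the cocycle of $F$, this is the cocycle of $F|_\epsilon$, so $F_\infty[\Omega]=[\Omega|_\epsilon]$. Since $f^*(-\zb)=\overline{f(z)}$, we have $\Omega_{f^*}|_\epsilon=-\pi i\,\overline f\,B^nd\zb=\overline{\Omega_f}$. Therefore
\begin{equation}\label{Frob}
F_\infty[\Omega_{f^*}]=[\overline{\Omega_f}].
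\end{equation}

\subsection{Bol's operator}
The next two lemmas serve only to single out the representative $\s(f)\in W$. The first goes back to Bol \cite{Bol} and Eichler \cite{E}. The second is due to Guerzhoy \cite{G}, and the forms in its proof are those used in \cite{DJ}.

\begin{lem}\label{lemKernel}
The kernel of the map $M^!_{n+2}\to H^1(\Gamma;V)$, $f\mapsto[\Omega_f]$, is $D^{n+1}M^!_{-n}$.
\end{lem}

\begin{proof}
Consider all functions $F=P+\int_i^z\Omega_f$ with $P\in V$ and $f$ holomorphic on $\HH$. By \eqref{Omegagamma}, they form a $\Gamma$-stable space. Substituting $(X,Y)=(z,1)$ in $F(z)$ gives
\[
h(z)=P(z,1)+\pi i\int_i^zf(t)(z-t)^ndt.
\]
By Taylor's formula, $F\mapsto h$ is a bijection onto the holomorphic functions on $\HH$, and $(d/dz)^{n+1}h=\pi i\,n!\,f$. By homogeneity, it sends $F|_\gamma$ to $(cz+d)^nh(\gamma z)$. So $F$ is equivariant if and only if $h$ is modular of weight $-n$. In that case $f$ is modular of weight $n+2$. The $q$-expansions of $f$ and $h$ then have poles of the same order, because $D^{n+1}q^m=m^{n+1}q^m$. Now apply \eqref{criterion}.
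\end{proof}

\begin{lem}\label{lemW}
We have $M^!_{n+2}=W\oplus D^{n+1}M^!_{-n}$.
\end{lem}

\begin{proof}
Let $k$ be as in \eqref{ell}. The forms $E_{14-k}\Delta^{-\ell-1}j^m\in M^!_{-n}$, for $m\geq0$, have poles of every order greater than $\ell$. Subtracting multiples of their images under $D^{n+1}$ brings any element of $M^!_{n+2}$ into $W$. If $h\in M^!_{-n}$ and $D^{n+1}h\in W$, then $\Delta^\ell h$ is a holomorphic modular form of weight $2-k$, and so $h=0$.
\end{proof}

\section{The shape of a modular primitive}\label{sectShape}

In this section $f,g\in M^!_{n+2}$ are arbitrary. For each $z$, the products $A^rB^s$ are a basis of $V$, so a real analytic function $\cH:\HH\to V$ is uniquely of the form $\sum\cH_{r,s}A^rB^s$. It is equivariant if and only if each $\cH_{r,s}$ satisfies \eqref{weights}. We shall use the identity
\begin{equation}\label{Y}
B-A=(z-\zb)Y=\LL\,Y/\pi i.
\end{equation}

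\subsection{Differential equations}

\begin{lem}\label{lemSystem}
The system \eqref{system} is equivalent to \eqref{vector}. It implies the two Laplace equations of Theorem \ref{thm1}.
\end{lem}

\begin{proof}
By \eqref{Y}, we have $(z-\zb)\,\partial A/\partial z=A-B$ and $(\zb-z)\,\partial B/\partial\zb=B-A$. Hence
\begin{align*}
(z-\zb)\frac{\partial\cH}{\partial z}&=\sum\big(\partial_r\cH_{r,s}-(r+1)\cH_{r+1,s-1}\big)A^rB^s,\\
(\zb-z)\frac{\partial\cH}{\partial\zb}&=\sum\big(\db_s\cH_{r,s}-(s+1)\cH_{r-1,s+1}\big)A^rB^s,
\end{align*}
where terms with a negative index are zero. Equation \eqref{vector} says that the left-hand sides are $\LL fA^n$ and $-\LL\overline gB^n$. This is \eqref{system}.

The system gives
\[
\db_{s-1}\partial_r\cH_{r,s}=(r+1)s\,\cH_{r,s},
\]
where for $s=0$ we use $\db_{-1}(\LL f)=0$. The first Laplace equation follows from $r(s-1)-(r+1)s=-n$. The second follows from the operator identities $\partial_{r+1}\LL^{-1}=\LL^{-1}\partial_r$ and $\db_s\LL^{-1}=\LL^{-1}\db_{s-1}$.
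\end{proof}

\subsection{Expansion at the cusp}

\begin{lem}\label{lemExpansion}
If $\cH$ satisfies \eqref{vector} and $\cH|_T=\cH$, then \eqref{expansion} holds for a unique $\alpha_f\in\C$.
\end{lem}

\begin{proof}
Define
\begin{align*}
R(f)&=\sum_{k=0}^n\frac{n!}{(n-k)!}\,f^{(k+1)}\Big(\frac Y{\pi i}\Big)^kA^{n-k},\\
Q&=\pi i\int_{\zb}^z(X-tY)^ndt=\frac{\LL}{n+1}\sum_{r+s=n}A^rB^s.
\end{align*}
Both are fixed by $T$. Since $df^{(k+1)}=\pi if^{(k)}dz$ and $dA=-Ydz$, the derivative of the first sum telescopes, and we get
\[
dR(f)=\pi i\,(f-a_0(f))A^ndz,\qquad dQ=\pi i\,(A^ndz-B^nd\zb).
\]
So $K=\cH-a_0(f)Q-R(f)+\overline{R(g)}$ is fixed by $T$ and satisfies $dK=\kappa B^nd\zb$, where $\kappa=\pi i\,(a_0(f)+\overline{a_0(g)})$. The coefficient of $X^n$ in $K$ is periodic and equals $\kappa\zb$ plus a constant. Hence $\kappa=0$, and $K$ is a constant in $V^T$, say $K=\alpha_f(Y/\pi i)^n$.

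Finally, substitute $Y/\pi i=(B-A)/\LL$. As $n$ is even, the coefficient of $A^rB^s$ in $\binom nk(B-A)^kA^{n-k}$ is
\[
(-1)^{k-s}\binom nk\binom ks=(-1)^{r+k}\binom nr\binom r{k-s}.
\]
Thus the components of $R(f)$ and $K$ are $R_{r,s}(f)$ and $\alpha_f(-1)^r\binom nr\LL^{-n}$. Those of $\overline{R(g)}$ are $\overline{R_{s,r}(g)}$, since conjugation exchanges $A$ and $B$.
\end{proof}

\section{Existence of modular primitives}\label{sectExistence}

\subsection{Integrals along the arc}

\begin{lem}\label{lemArc}
The linear map $M^!_{n+2}\to V$, $g\mapsto\int_\zeta^i\Omega_g$, is surjective.
\end{lem}

\begin{proof}
Let $\lambda$ be a linear form on $V$ which vanishes on the image, and let $p(z)=\lambda\big((X-zY)^n\big)$. Taking $g=E_{n+2}P(j)$ and integrating along $z=e^{i\theta}$, we find that for every polynomial $P$,
\[
\int_{\pi/2}^{2\pi/3}\varphi(e^{i\theta})\,P\big(j(e^{i\theta})\big)\,d\theta=0,\qquad\text{where }\varphi(z)=z\,E_{n+2}(z)\,p(z).
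\]
On this arc $j$ is injective. It is also real, since $\overline{j(z)}=j(-\zb)=j(-1/z)=j(z)$ when $|z|=1$. So $j$ maps the arc homeomorphically onto a compact real interval. By the Weierstrass approximation theorem, $\overline\varphi$ is a uniform limit on the arc of functions $P(j)$. Hence $\int|\varphi|^2d\theta=0$, and $\varphi$ vanishes on the arc. By the identity theorem, $p=0$. The coefficients of $p$ are $(-1)^k\binom nk\lambda(X^{n-k}Y^k)$, so $\lambda=0$.
\end{proof}

\subsection{The comparison isomorphism}

\begin{prop}\label{propComp}
The map $W\to H^1(\Gamma;V)$, $g\mapsto[\Omega_g]$, is bijective. In particular, \eqref{sdef} has exactly one solution $\s(f)$.
\end{prop}

\begin{proof}
By Lemmas \ref{lemKernel} and \ref{lemW}, it suffices to show that every cocycle $C$ comes from some $g\in M^!_{n+2}$. Let $u$ be the average of $-C_\gamma$ over the finite group generated by $S$. Averaging the relation $C_{\gamma S}=C_\gamma|_S+C_S$ gives $C_S=u|_S-u$. In the same way, $C_U=v|_U-v$ for some $v\in V$.

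By Lemma \ref{lemArc}, choose $g$ with $\int_\zeta^i\Omega_g=u-v$. Then $F=v+\int_\zeta^z\Omega_g$ satisfies $F(i)=u$ and $F(\zeta)=v$. Evaluating the constants $F|_S-F$ and $F|_U-F$ at the fixed points $i$ and $\zeta$ respectively, we obtain $C_S$ and $C_U$. Since $S$ and $U$ generate $\Gamma$, the cocycle of $F$ is $C$.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}
Let $g=\s(f^*)$, which exists by Proposition \ref{propComp}. By \eqref{sdef} and \eqref{Frob}, we have $[\Omega_g]=[\overline{\Omega_f}]$, and conjugating gives $[\Omega_f-\overline{\Omega_g}]=0$. By \eqref{criterion} and $V^\Gamma=0$, equation \eqref{vector} has exactly one equivariant solution $\cH$. By Lemma \ref{lemSystem}, its components are the only solution of \eqref{system} with weights $(r,s)$, and they satisfy the Laplace equations. By Lemma \ref{lemExpansion}, they are given by \eqref{expansion}, and so they lie in $\M^!_{r,s}$. \qed

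\begin{rem}\label{remSign}
For arbitrary $g\in M^!_{n+2}$, the same argument and Lemma \ref{lemKernel} show that \eqref{system} has a modular solution if and only if $g\equiv\s(f^*)$ modulo $D^{n+1}M^!_{-n}$. Both theorems therefore hold for every representative of this class. If $f\neq0$ is a holomorphic modular form, then $f^*\in W$, and the class is non-zero by Proposition \ref{propComp}. In that case the system with $+\LL\,\overline{\s(f^*)}$ in its last equation has no modular solution.
\end{rem}

\begin{rem}\label{remAlpha}
Taking $\gamma=S$ and $z=i$ in \eqref{weights} gives $\cH_{r,s}(i)=i^{r-s}\cH_{r,s}(i)$. So $\cH_{r,s}(i)=0$ whenever $r-s\equiv2\pmod4$, for example when $r=n/2+1$. By \eqref{expansion}, this expresses $\alpha_f$ in terms of the Fourier coefficients of $f$ and $g$.
\end{rem}

\begin{rem}
Let $f,f'\in W$ be a basis of a cuspidal Hecke eigenspace as in \cite[\S2]{B3}. By the definition of the period matrix given there, their classes are, up to a common factor, $\omega^+P^++i\omega^-P^-$ and $\eta^+P^++i\eta^-P^-$, where $F_\infty P^\pm=\pm P^\pm$. Then \eqref{sdef} is a pair of linear equations, whose solution is Brown's formula
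\[
\s(f)=\frac{(\eta^+\omega^-+\eta^-\omega^+)f-2\omega^+\omega^-f'}{\eta^-\omega^+-\eta^+\omega^-}.
\]
\end{rem}

\section{Example: the discriminant}\label{sectExample}

This section is a check on the signs and is not part of the proof. Let $n=10$ and $f=\Delta$, and let $\Delta'=q^{-1}+47709536\,q^2+39862705122\,q^3+\cdots\in M^!_{12}$. The periods computed in \cite[\S8]{B3} give
\[
g=\s(\Delta)=\sigma\Delta'+\tau\Delta,\qquad\sigma\approx-0.352077,\qquad\tau\approx-648.841.
\]
By Remark \ref{remAlpha} we have $\cH_{10,0}(i)=0$, and \eqref{expansion} becomes
\begin{align*}
\frac{2^{11}}{10!}\,\alpha_\Delta
&=\sum_{m\neq0}\frac{a_m(g)}{m^{11}}e^{-2\pi m}-\sum_{m\geq1}\frac{a_m(\Delta)}{m^{11}}e^{-2\pi m}\sum_{k=0}^{10}\frac{(4\pi m)^k}{k!}\\
&\approx187.29-153.91=33.38.
\end{align*}
This agrees with $-\frac{65520}{691}\sigma\approx33.38$, which is the value found with Hecke operators in \cite[\S8]{B3}, after the change of sign described in the introduction.

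\end{document}
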